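\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Rainbow and loose path decompositions of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A path in an edge-coloured graph is \emph{rainbow} if its edges have distinct colours. We prove that the edges of every properly edge-coloured $n$-vertex graph can be partitioned into $O(n)$ rainbow paths, and that the edges of every $n$-vertex hypergraph of rank $r$ and maximum codegree $\Delta$ can be partitioned into $O(r\Delta n)$ loose paths. Both results extend Lov\'asz's path decomposition theorem, up to a constant factor, and both are cases of a single theorem whose bound has the optimal order. The first answers, with partitions in place of covers, a question of Bonamy, Botler, Dross, Naia and Skokan that arose from separating path systems. It also follows that every path decomposition of a graph is orthogonal to one of linear size. In particular, every graph has a separating path system of linear size that uses each edge at most twice.
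\end{abstract}

\section{Introduction}\label{sec:intro}

A family of paths in a graph $G$ is a \emph{separating path system} if, whenever $e$ and $f$ are distinct edges of $G$, some member of the family contains $e$ and misses $f$. In 2013 Katona asked how small such a system can be. Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan \cite{FKKLN} (for a weaker notion of separation) and Balogh, Csaba, Martin and Pluh\'ar \cite{BCMP} conjectured that $O(n)$ paths suffice for every $n$-vertex graph. Letzter \cite{Letzter} proved a bound of $O(n\log^\star n)$ using sublinear expanders, and Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} then confirmed the conjecture with the bound $19n$. The constant has since been lowered to $10$ by Liu, Xu and Yang \cite{LXY10} and to $7.75$ by Cranston, Noyman and Yu \cite{CNY}.

Much of this work starts from a theorem of Lov\'asz. Throughout, a \emph{decomposition} is a partition of the edge set, whereas the members of a \emph{cover} may share edges.

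\begin{theorem}[Lov\'asz \cite{Lovasz}]\label{thm:lovasz}
The edges of an $n$-vertex graph can be partitioned into at most $n/2$ paths and cycles, and hence into at most $n$ paths.
\end{theorem}

Two path decompositions are \emph{orthogonal} if each path of the first shares at most one edge with each path of the second. The union of two orthogonal decompositions is a separating path system. So the most direct way to separate a graph would be to take the decomposition from Theorem~\ref{thm:lovasz} and find a small one orthogonal to it. The general strategy of \cite{FKKLN,Letzter} approximates this plan: it finds an orthogonal family of matchings, and uses expansion to join each matching into a path. If we give each path of the first decomposition its own colour, then the plan calls for \emph{rainbow} paths, that is, paths in which no colour is repeated. This led to the following question. Recall that an edge-colouring is \emph{proper} if each colour class is a matching.

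\begin{question}[Bonamy--Botler--Dross--Naia--Skokan \cite{BBDNS}]\label{qn}
Can the edges of every properly edge-coloured $n$-vertex graph be covered by $O(n)$ rainbow paths?
\end{question}

A positive answer implies the linear bound for separation, but the proof of that bound in \cite{BBDNS} bypasses the question. Repeatedly removing a longest rainbow path gives $O(n\log n)$, and the problem collection \cite[Question~7.4]{Leader} asks for any improvement on this. The version with trails in place of paths holds \cite{BBDNS}, and Liu, Xu and Yang \cite{LXYrainbow} recently obtained sharp covering results for dense graphs and for complete multipartite graphs.

Decomposition problems of this type tend to be much harder than their covering versions. Fan \cite{Fan} proved that every connected $n$-vertex graph can be covered by $\lceil n/2\rceil$ paths, while Gallai's conjecture, which asks for a decomposition of that size, is open. Pyber \cite{Pyber} showed in 1985 that $n-1$ cycles and edges cover every $n$-vertex graph, but a linear bound for decompositions was obtained only in 2026 \cite{Kim,OpenAI}, after an $O(n\log^\star n)$ bound of Buci\'c and Montgomery \cite{BM}. We prove the decomposition version of Question~\ref{qn}.

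\begin{theorem}\label{thm:rainbow}
Every properly edge-coloured $n$-vertex graph can be decomposed into $O(n)$ rainbow paths.
\end{theorem}

We also prove an analogue of Lov\'asz's theorem for hypergraphs. A \emph{loose path} (also called a linear path) is a sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. We do not know of an earlier linear bound even for linear triple systems, the case $r=3$, $\Delta=1$ below.

\begin{theorem}\label{thm:loose}
Let $H$ be an $n$-vertex hypergraph whose edges have between $2$ and $r$ vertices, and in which every pair of vertices lies in at most $\Delta$ edges. Then $H$ can be decomposed into $O(r\Delta n)$ loose paths.
\end{theorem}

Our third result shows that the direct plan for separation always works, whichever decomposition we start from.

\begin{theorem}\label{thm:orthogonal}
Given any $k\ge1$ path decompositions of an $n$-vertex graph, there is a path decomposition of size $O(kn)$ orthogonal to all of them. In particular, every $n$-vertex graph has a separating path system of size $O(n)$ in which each edge lies in at most two paths.
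\end{theorem}

The number two is best possible in a strong sense. In any separating path system, an edge that lies in just one path must be the only edge of that path. So in a system of size $O(n)$, all but $O(n)$ edges lie in at least two paths.

These theorems have a common generalisation, which is our main result. A \emph{rooted hypergraph} is a finite hypergraph, possibly with repeated edges, in which each edge has two distinct specified vertices, called its \emph{ends}. Its \emph{rank} is the largest size of an edge. A \emph{chain} is a sequence of edges $e_1,\dots,e_m$ for which there are distinct vertices $v_0,\dots,v_m$ such that $e_i$ has ends $v_{i-1}$ and $v_i$, we have $e_i\cap e_{i+1}=\{v_i\}$ for $i<m$, and $e_i\cap e_j=\emptyset$ whenever $|i-j|\ge2$. For a vertex $v$ of a rooted hypergraph $H$, put
\[
\Delta_H(v):=\max_{z\ne v}\,\bigl|\{e\in H: v\text{ is an end of }e\text{ and }z\in e\}\bigr|.
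\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every rooted hypergraph $H$ of rank at most $r$ can be decomposed into at most $Cr\sum_v\Delta_H(v)$ chains.
\end{theorem}

This bound is tight up to the value of $C$; see Section~\ref{sec:conc}.

The proof uses neither expanders nor P\'osa rotations. Its first ingredient is a lemma on heavy chains. This extends, up to a constant factor, the theorem of Frieze, McDiarmid and Reed \cite{FMR} that an edge-weighted $n$-vertex graph has a path carrying at least a $2/n$ fraction of the total weight. We prove it by a recursive labelling of the vertices, in the spirit of Graham and Kleitman's argument for increasing trails \cite{GK}. The second ingredient is a random greedy process that, like the strategy of \cite{FKKLN,Letzter}, uses spare edges to join up the edges that it wants to cover. To dispose of the spare edges we follow the idea of iterative absorption (see \cite{Minimalist}), and push all uncovered edges into smaller and smaller vertex sets.

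\section{Proof overview}\label{sec:overview}

In this section we describe the proof for a properly edge-coloured graph $G$ on $n$ vertices. We then outline the rest of the paper and fix notation.

\subsection{Where the logarithm comes from}

A properly coloured graph of average degree $d$ has a rainbow path of length $\Omega(d)$, so $O(n)$ rainbow paths suffice to remove half of the edges. Doing this $\log n$ times gives the known bound. For a linear bound, the costs of the successive rounds should form a convergent series. The uncovered edges need not contain long rainbow paths themselves, so later rounds have to borrow other edges.

This raises two difficulties. First, a sparse set of edges can be expensive however much we borrow: a colour class with $n/2$ edges needs $n/2$ paths. Second, edges that were set aside for borrowing, but were never borrowed, must also be covered exactly once.

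\subsection{Proof sketch}

\paragraph{Step 1: a fractional theorem.}
We show that for every weighting of the edges some rainbow path carries an $\Omega(1/n)$ fraction of the total weight. By the minimax theorem, there is then a random rainbow path that contains each edge with probability $\Omega(1/n)$. We prove this for general rooted hypergraphs, with $n$ replaced by a sum of weighted codegrees (Lemma~\ref{lem:random-chain}).

\paragraph{Step 2: covering with a reservoir.}
Suppose that we wish to cover a set $F$ of edges, and that each vertex owns a reservoir of at least twice as many edges as it has in $F$. Extend each uncovered edge of $F$, in all possible ways, by a reservoir edge at each end, and apply Step 1 to the resulting paths of length three. If the uncovered part of $F$ is sparse and evenly spread, then the weighted codegrees are small, and we obtain a random path that contains each uncovered edge with probability much larger than $1/n$. We remove such paths one at a time.

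The uncovered part does stay evenly spread, because a rainbow path has at most one edge of each colour and at most two edges at each vertex. As a result, reducing its density from $\eta$ to $\eta/2$ costs only $O(\eta^{1/3}n)$ paths (Lemma~\ref{lem:reservoir}).

\paragraph{Step 3: removing a constant fraction of the vertices.}
Choose a random set $W$ containing a small constant fraction of the vertices, and let $U$ be its complement. We apply Step 2 to the edges inside $W$, with the edges between $W$ and $U$ as the reservoir. We then pair up the unused edges at each vertex of $W$, and apply Step 2 to the resulting paths of length two, with the edges inside $U$ as the reservoir. Every edge that is still uncovered lies inside $U$ (Corollary~\ref{cor:one-step}), and we repeat the argument there.

\subsection{Organisation of the paper}

In Section~\ref{sec:lemmas} we state the two key lemmas, carry out Step 3, and deduce all the theorems. The first key lemma is proved in Section~\ref{sec:heavy} and the second in Section~\ref{sec:reservoir}. Section~\ref{sec:conc} contains lower bounds and open problems.

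\subsection{Notation}

Graphs are simple, and constants implicit in $O(\cdot)$ are absolute. For a real function $f$ and a finite subset $X$ of its domain, we write $f(X):=\sum_{x\in X}f(x)$. A \emph{root} of a rooted hypergraph $H$ is a vertex that is an end of some edge, and $H(v)$ is the set of edges with end $v$.

We identify a chain with its reversal. A chain $P$ has \emph{ends} $v_0$ and $v_m$, and $z\in P$ means that the vertex $z$ lies in some edge of $P$. Thus a chain of $H$ may itself be viewed as an edge of a new rooted hypergraph. An end of a chain lies in only one of its edges, so a chain of such new edges expands to a chain of $H$. Every vertex lies in at most two edges of a chain.

\section{Main lemmas}\label{sec:lemmas}

The first key lemma is a fractional version of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:random-chain}
Let $\cL$ be a rooted hypergraph of rank at most $s$ whose roots lie in a finite set $V$. Let $x\colon\cL\to(0,\infty)$ and $\mu\colon V\to(0,\infty)$ satisfy
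\begin{equation}\label{eq:codegree}
x\bigl(\{L\in\cL(v):z\in L\}\bigr)\le\mu(v)\qquad\text{for all }v\in V\text{ and all vertices }z\ne v.
\end{equation}
Then there is a random chain in $\cL$ that contains each $L\in\cL$ with probability at least $\dfrac{x(L)}{20s\mu(V)}$.
\end{lemma}

For the second key lemma, let $H$ be a rooted hypergraph of rank at most $r$, and let $V$ be its set of roots. Write $\Delta:=\Delta_H$ and $D:=\Delta(V)$, and note that $|V|\le D$.

A \emph{reservoir} is a family of pairwise disjoint sets $R(v)\subseteq H(v)$, one for each $v\in V$. We write $\rho(v):=|R(v)|$. A \emph{piece} is a chain with one or two edges. Let $\Pi$ be a set of pieces that use no reservoir edges, and let $\Pi(v)$ be the set of those with end $v$. A random family $\cT\subseteq\Pi$ of pairwise edge-disjoint pieces is \emph{spread} if there are functions $p\colon\Pi\to(0,\infty)$ and $\nu\colon V\to[0,\infty)$, with $\nu(V)\le6D$, such that the following hold.
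\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} In every outcome, $|\cT\cap\Pi(v)|\le\rho(v)/2$ for all $v\in V$.
\item\label{T2} $\Pr(A\subseteq\cT)\le\prod_{\tau\in A}p(\tau)$ for all $A\subseteq\Pi$.
\item\label{T3} $p(\Pi(v))\le3\rho(v)$ for all $v\in V$.
\item\label{T4} $p(\{\tau\in\Pi(v):z\in\tau\})\le\nu(v)$ for all $v\in V$ and all vertices $z\ne v$.
\end{enumerate}

\begin{lemma}\label{lem:reservoir}
Suppose that $\cT$ is spread. Then there is a random family $\cP$ of pairwise edge-disjoint chains, defined jointly with $\cT$, such that $\Ex|\cP|=O(rD)$, the chains of $\cP$ cover all edges of the pieces in $\cT$, and all their other edges belong to the reservoir.
\end{lemma}

Two applications of Lemma~\ref{lem:reservoir} allow us to remove a constant fraction of the roots, when these are weighted by $\Delta$.

\begin{corollary}\label{cor:one-step}
There are a set $W\subseteq V$ with $\Delta(W)\ge D/48$ and a family of $O(rD)$ pairwise edge-disjoint chains that covers every edge of $H$ with an end in $W$.
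\end{corollary}

\begin{proof}
View $H$ as a loopless multigraph on $V$, in which each edge joins its two ends, and let $d(v):=|H(v)|$. Using Euler tours, orient this multigraph so that each $v$ has out-degree at least $(d(v)-1)/2$.

Put each root in $W$ independently with probability $1/24$. Let $X_v$ be the number of edges in $H(v)$ whose other end is in $W$. Call $v$ \emph{overloaded} if $X_v>(d(v)-1)/6$, and let $Z$ be the sum of $X_v$ over all overloaded $v$.

We claim that each $v$ contributes at most $2\Delta(v)$ to $\Ex Z$. This is clear if $d(v)=1$. Otherwise, put $m:=\Ex X_v=d(v)/24$. If $v$ is overloaded then $X_v>2m$, and so $X_v\le2(X_v-m)^2/m$. At most $\Delta(v)$ edges join $v$ to any other root, so the variance of $X_v$ is at most $\Delta(v)m$, and the claim follows. Hence $\Ex[96\Delta(W)-Z]\ge2D$. Fix an outcome with $96\Delta(W)-Z\ge2D$. Then $\Delta(W)\ge D/48$ and $Z\le96D$.

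Let $U:=V\setminus W$, and let $R^+(v)$ be the set of edges directed from $v$ to $U$. If $v$ is not overloaded, then
\begin{equation}\label{eq:rich}
|R^+(v)|\ge\frac{d(v)-1}{2}-X_v\ge2X_v.
\end{equation}

\emph{Edges with both ends in $W$.} At most $Z$ of these edges have an overloaded end, and we take each of those as a chain by itself. Let $\cT=\Pi$ consist of the others, viewed as pieces with one edge. Take $R(v):=R^+(v)$ for $v\in W$ and $R(v):=\emptyset$ for $v\in U$. By \eqref{eq:rich}, the family $\cT$ is spread, with $p\equiv1$ and $\nu=\Delta$. So Lemma~\ref{lem:reservoir} covers these edges by $O(rD)$ edge-disjoint chains, which use no edge with both ends in $U$.

\emph{Edges with one end in $W$.} Consider those that are still uncovered. Take as single-edge chains the ones whose end in $U$ is overloaded, and then one more edge at each $w\in W$ where an odd number remain. This costs at most $Z+|W|=O(D)$ chains. Let $F$ be the set of remaining edges between $W$ and $U$, and put $d_F(v):=|F\cap H(v)|$. Then $d_F(w)$ is even for all $w\in W$.

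Independently for each $w\in W$, split $F\cap H(w)$ into pairs uniformly at random. A pair $\{e,f\}\subseteq F\cap H(w)$ is \emph{good} if $e\cap f=\{w\}$, in which case it is a piece with both ends in $U$. Each $e\in F\cap H(w)$ lies in at most $r\Delta(w)$ pairs that are not good. So the expected number of edges at $w$ whose chosen pair is not good is at most $r\Delta(w)d_F(w)/(d_F(w)-1)\le2r\Delta(w)$. We take these edges as single-edge chains, at an expected total cost of at most $2rD$.

Now let $\Pi$ be the set of all good pairs, let $\cT$ be the set of chosen good pairs, and put $p(\tau):=6/d_F(w)$ for a pair $\tau$ at $w$. Take $R(v):=R^+(v)$ for $v\in U$ and $R(v):=\emptyset$ for $v\in W$. The edges of this reservoir have both ends in $U$, so none of them has been used. We check that $\cT$ is spread.

By \eqref{eq:rich}, we have $d_F(u)\le\rho(u)/2$ for all $u\in U$, which gives \ref{T1}. The pairs containing a given edge of $F$ have total $p$-weight at most $6$, which gives \ref{T3}. If $d_F(w)=2m$, then $k$ given disjoint pairs at $w$ are all chosen with probability
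\[
\prod_{i=0}^{k-1}\frac1{2m-1-2i}\le\prod_{i=0}^{k-1}\frac1{m-i}\le(m!)^{-k/m}\le\Bigl(\frac3m\Bigr)^k=\Bigl(\frac6{d_F(w)}\Bigr)^k.
\]
Overlapping pairs are never both chosen, and different vertices of $W$ are treated independently, so \ref{T2} holds.

For \ref{T4}, fix $u\in U$ and $z\ne u$. Consider a piece $\{e,f\}\in\Pi(u)$ containing $z$, where $e$ has ends $u$ and $w_e\in W$. Either $z\in e$, which leaves at most $\Delta(u)$ choices for $e$, or $z\in f\setminus\{w_e\}$, which leaves at most $\Delta(w_e)$ choices for $f$ once $e$ is fixed. So \ref{T4} holds with $\nu=0$ on $W$ and
\[
\nu(u):=6\Delta(u)+\sum_{e\in F\cap H(u)}\frac{6\Delta(w_e)}{d_F(w_e)}\qquad\text{for }u\in U.
\]
Moreover, $\nu(V)\le6\Delta(U)+6\Delta(W)=6D$. By Lemma~\ref{lem:reservoir}, the expected number of chains that we use to cover $F$ is $O(rD)$. We fix an outcome in which the number is at most its expectation.
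\end{proof}

We now deduce the main theorem, and then its three consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:one-step}, and let $H'$ consist of the edges left uncovered. No vertex of $W$ is a root of $H'$, and $\Delta_{H'}\le\Delta_H$, so $\sum_v\Delta_{H'}(v)\le47D/48$. Repeat this until no edges remain. The total number of chains is $\sum_{i\ge0}O\bigl(r(47/48)^iD\bigr)=O(rD)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Choose the ends of each edge arbitrarily, and apply Theorem~\ref{thm:main}. We have $\Delta_H(v)\le\Delta$ for all $v$, and every chain is a loose path.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rainbow} and~\ref{thm:orthogonal}]
Let $c_1,\dots,c_k$ be edge-colourings of an $n$-vertex graph $G$, in each of which no colour appears more than twice at any vertex. We may assume that their colour sets are disjoint from each other and from $V(G)$. Replace each edge $uv$ by the set $\{u,v,c_1(uv),\dots,c_k(uv)\}$ with ends $u$ and $v$. The resulting rooted hypergraph $H$ has rank $k+2$ and satisfies $\sum_v\Delta_H(v)\le2n$. Its chains are paths of $G$ that are rainbow in all $k$ colourings. So Theorem~\ref{thm:main} decomposes $G$ into $O(kn)$ such paths.

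The case $k=1$ contains Theorem~\ref{thm:rainbow}. For Theorem~\ref{thm:orthogonal}, let $c_i(e)$ be the path of the $i$th given decomposition that contains $e$. For its last assertion, take the decomposition from Theorem~\ref{thm:lovasz} together with one of size $O(n)$ orthogonal to it. The two paths through an edge $e$ have no other common edge, so one of them misses any given edge $f\ne e$.
\end{proof}

\section{Proof of Lemma~\ref{lem:random-chain}: heavy chains}\label{sec:heavy}

We will find a chain that is heavy with respect to an arbitrary weight function. For this, we define a number $f_k(v)$ that measures how much weight we can be sure to collect from $v$ onwards, whichever $k$ edges were used to reach $v$. Only a few edges at $v$ can be blocked by this history, and the definition of $f_k(v)$ discards the best few. An edge that is discarded at neither end forces the labels at both of its ends to grow. Summing this growth over the cores of $\cL$ gives the bound.

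\begin{proof}[Proof of Lemma~\ref{lem:random-chain}]
We may assume that $\cL$ is non-empty. Let $w\colon\cL\to[0,\infty)$, and let $M$ be the largest total $w$-weight of a chain. We will prove that
\begin{equation}\label{eq:heavy}
\sum_{L\in\cL}x(L)w(L)\le20s\mu(V)M.
\end{equation}
This suffices. Indeed, consider the game in which one player picks a chain $P$, the other picks an edge $L$, and the first player receives $1/x(L)$ if $L$ is an edge of $P$ and $0$ otherwise. Given a mixed strategy $y$ of the second player, apply \eqref{eq:heavy} with $w=y/x$. This gives a chain with expected payoff at least $1/(20s\mu(V))$. By the minimax theorem, some random chain achieves this payoff against every $L$, which is the assertion of the lemma.

Fix an integer $K\ge2$ such that $4(2K-3)s\mu(v)>x(\cL)$ for all $v\in V$. For $L\in\cL(v)$, let $L^v$ be the end of $L$ other than $v$. Put $f_K\equiv0$. For $k=K-1,\dots,0$ in turn, let $f_k(v)$ be the least real number $y\ge f_{k+1}(v)$ such that
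\[
x\bigl(\{L\in\cL(v):w(L)+f_{k+1}(L^v)>y\}\bigr)\le ks\mu(v).
\]
The minimum exists because the left-hand side is a non-increasing, right-continuous step function of $y$ that is eventually zero. Let $X_k(v)$ be the set of edges on the left-hand side when $y=f_k(v)$.

\begin{claim}\label{claim:extend}
Every chain with at most $k$ edges that ends at $v$ can be extended beyond $v$ by edges of total $w$-weight at least $f_k(v)$. Here the vertex $v$ by itself counts as a chain with no edges.
\end{claim}

\begin{proof}
We use downward induction on $k$; the case $k=K$ is trivial. If $f_k(v)=f_{k+1}(v)$, apply the induction hypothesis to the same chain. Otherwise, by the minimality of $f_k(v)$, the edges $L\in\cL(v)$ with $w(L)+f_{k+1}(L^v)\ge f_k(v)$ have total $x$-weight greater than $ks\mu(v)$. The chain has at most $ks$ vertices other than $v$, so by \eqref{eq:codegree} one of these edges $L$ meets the chain only in $v$. Append $L$, and apply the induction hypothesis at $L^v$.
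\end{proof}

In particular, $f_0(v)\le M$ for all $v$. For $0\le k\le K-2$, define
\[
g_k(v):=\tfrac12\bigl(f_k(v)-f_{k+2}(v)\bigr)\qquad\text{and}\qquad Y_k(v):=X_k(v)\cup X_{k+1}(v).
\]
Then $g_k(v)\ge0$, and
\begin{equation}\label{eq:gY}
\sum_{k=0}^{K-2}g_k(v)\le\tfrac12\bigl(f_0(v)+f_1(v)\bigr)\le M,\qquad x(Y_k(v))\le(2k+1)s\mu(v).
\end{equation}
If $L$ has ends $u,v$ and lies in neither $Y_k(u)$ nor $Y_k(v)$, then
\[
f_k(v)\ge w(L)+f_{k+1}(u)\ge2w(L)+f_{k+2}(v),
\]
and so
\begin{equation}\label{eq:growth}
g_k(v)\ge w(L).
\end{equation}

Fix $t>0$, and put $\cL_t:=\{L\in\cL:w(L)\ge t\}$ and $A_k(t):=\{v\in V:g_k(v)\ge t\}$. For $S\subseteq V$, let $\cL_t[S]$ be the set of edges of $\cL_t$ with both ends in $S$. For $0\le k\le K-2$, let $C_k$ be the largest subset of $V$ such that
\[
x\bigl(\cL_t[C_k]\cap\cL(v)\bigr)\ge4(2k+1)s\mu(v)\qquad\text{for all }v\in C_k.
\]
This is well defined, since a union of sets with this property also has it. With $C_{-1}:=V$, we have $C_{-1}\supseteq C_0\supseteq\dots\supseteq C_{K-2}=\emptyset$.

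\begin{claim}\label{claim:core}
$\mu(C_k)\le2\mu(A_k(t))$ for $0\le k\le K-2$.
\end{claim}

\begin{proof}
Let $B:=C_k\setminus A_k(t)$. By the definition of $C_k$, the edges of $\cL_t[C_k]$ with an end in $B$ have total $x$-weight at least $2(2k+1)s\mu(B)$. By \eqref{eq:growth}, each of them lies in $Y_k(u)$ for some $u\in C_k$. So, by \eqref{eq:gY}, their total $x$-weight is at most $(2k+1)s\mu(C_k)$. Hence $\mu(B)\le\mu(C_k)/2$.
\end{proof}

By the maximality of $C_k$, we can pass from $C_{k-1}$ to $C_k$ by deleting vertices one at a time, so that the deletion of $v$ destroys edges of $\cL_t$ of total $x$-weight less than $4(2k+1)s\mu(v)$. Therefore
\begin{align*}
x(\cL_t)&\le\sum_{k=0}^{K-2}4(2k+1)s\,\mu(C_{k-1}\setminus C_k)
=4s\mu(V)+8s\sum_{k=0}^{K-2}\mu(C_k)\\
&\le4s\mu(V)+16s\sum_{k=0}^{K-2}\mu(A_k(t)),
\end{align*}
where the last step uses Claim~\ref{claim:core}. Every edge is a chain, so $w(L)\le M$ for all $L$. Integrating over $0<t\le M$ and using \eqref{eq:gY}, we obtain
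\[
\sum_{L\in\cL}x(L)w(L)\le4s\mu(V)M+16s\sum_{v\in V}\mu(v)\sum_{k=0}^{K-2}g_k(v)\le20s\mu(V)M.
\]
This proves \eqref{eq:heavy}.
\end{proof}

\section{Proof of Lemma~\ref{lem:reservoir}: covering with a reservoir}\label{sec:reservoir}

We construct $\cP$ by a random process, which runs in rounds. In Section~\ref{subsec:sparse} we define sparse families of pieces, and show that they can be covered quickly. In Section~\ref{subsec:prune} we show that a random family of low density becomes sparse after a few deletions. We combine these facts in Section~\ref{subsec:process}.

\subsection{Covering a sparse family}\label{subsec:sparse}

Call a root $v$ \emph{poor} if $\rho(v)<12r\Delta(v)$. By \ref{T1}, at most $6rD$ pieces of $\cT$ have a poor end. We begin by adding each of these to $\cP$ as a chain by itself.

At any later moment, a piece of $\cT$ or a reservoir edge is \emph{free} if it has not yet been used in $\cP$. An \emph{extension} of a free piece $\tau$ with ends $u,v$ is a chain obtained from $\tau$ by appending a free edge $e\in R(u)$ at $u$ and a free edge $f\in R(v)$ at $v$. Every chain that we add to $\cP$ will be either a free piece or a concatenation of extensions. So the chains in $\cP$ are edge-disjoint, and the number of used edges in $R(v)$ never exceeds $|\cT\cap\Pi(v)|$. By \ref{T1}, at least half of $R(v)$ is always free.

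It follows that a free piece $\tau$ with ends $u,v$ always has at least $\rho(u)\rho(v)/16$ extensions. Indeed, at most $2r\Delta(u)$ edges of $R(u)$ contain a vertex of $\tau$ other than $u$. Given $e$, at most $3r\Delta(v)$ edges of $R(v)$ contain a vertex of $\tau$ or $e$ other than $v$. As neither end is poor, at least $\rho(u)/4$ choices remain for $e$, and then at least $\rho(v)/4$ for $f$.

For $u,a\in V$, let $\pi(u,a)$ be the proportion of the edges in $R(u)$ whose other end is $a$, with $\pi(u,a):=0$ if $R(u)$ is empty. Then $\sum_a\pi(u,a)\le1$, and $\pi(u,a)\le\Delta(a)/\rho(u)$ whenever $\rho(u)>0$. Put
\[
\sigma(a):=\sum_{u\in V}\pi(u,a)\nu(u),\qquad\text{so that}\qquad\sigma(V)\le6D.
\]
For $\cF\subseteq\Pi$, let $d_\cF(u):=|\cF\cap\Pi(u)|$. For $z\ne u$, let $d_\cF(u,z)$ be the number of pieces in $\cF\cap\Pi(u)$ that contain $z$, and put $d_\cF(u,u):=0$. We say that $\cF$ is \emph{$\theta$-sparse} if
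\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} $d_\cF(u)\le\theta\rho(u)$ for all $u\in V$, and
\item\label{S2} $\sum_{u\in V}\pi(u,a)\,d_\cF(u,z)\le\theta\bigl(\Delta(a)+\sigma(a)\bigr)$ for all $a\in V$ and all vertices $z$.
\end{enumerate}
Both conditions are inherited by subfamilies.

\begin{claim}\label{claim:step}
Suppose that, at some moment, the family $\cF$ of free pieces is non-empty and $\theta$-sparse. Then there is a random chain of $H$, which is a concatenation of extensions, that contains each piece of $\cF$ with probability at least $1/(12000r\theta D)$.
\end{claim}

\begin{proof}
Let $\cL$ be the rooted hypergraph whose edges are the extensions of the pieces in $\cF$. It has rank at most $4r$. Give each extension of a piece with ends $u,v$ the weight $x=1/(\rho(u)\rho(v))$.

Fix $a\in V$ and a vertex $z\ne a$. An extension with end $a$ has the form $(e,\tau,f)$, where $\tau\in\cF$ has ends $u,v$, the edge $e\in R(u)$ has other end $a$, and $f\in R(v)$. We bound the total weight of those that contain $z$, in three cases.
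\begin{itemize}
\item Suppose that $z\in e$. There are at most $\Delta(a)$ choices for $e$. Each determines $u$, and contributes weight at most $d_\cF(u)/\rho(u)\le\theta$. The total is at most $\theta\Delta(a)$.
\item Suppose that $z\in\tau$ and $z\ne u$. The total is at most $\sum_u\pi(u,a)d_\cF(u,z)\le\theta(\Delta(a)+\sigma(a))$.
\item Suppose that $z\in f$ and $z\ne v$. Given $e$ and $\tau$, there are at most $\Delta(v)$ choices for $f$. The total is at most
\[
\kappa(a):=\sum_{(\tau,u,v)}\pi(u,a)\frac{\Delta(v)}{\rho(v)},
\]
where the sum is over all $\tau\in\cF$ and both orderings $(u,v)$ of its ends.
\end{itemize}
So \eqref{eq:codegree} holds with $\mu(a):=\theta(2\Delta(a)+\sigma(a))+\kappa(a)$. By \ref{S1},
\[
\kappa(V)\le\sum_{v:\,\rho(v)>0}\frac{d_\cF(v)\Delta(v)}{\rho(v)}\le\theta D,
\]
and hence $\mu(V)\le9\theta D$. Lemma~\ref{lem:random-chain} gives a random chain in $\cL$ that contains each extension $L$ with probability at least $x(L)/(720r\theta D)$, and this expands to a chain of $H$. Two extensions of the same piece share at least two vertices, so they never occur together. The extensions of any piece have total weight at least $1/16$, and $16\cdot720<12000$, so the claim follows.
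\end{proof}

\subsection{Making a random family sparse}\label{subsec:prune}

We need a tail bound for variables that need not be independent. It is the usual exponential moment argument, as used by Panconesi and Srinivasan \cite{PS}.

\begin{claim}\label{claim:tail}
Let $\cS$ be a random subset of a finite set $B$ such that $\Pr(A\subseteq\cS)\le\prod_{i\in A}q_i$ for all $A\subseteq B$, where $q_i\ge0$. Let $y_i\in[0,1]$ for $i\in B$. Then, for all $i_0\in B$ and all real $t$,
\[
\Pr\Bigl(i_0\in\cS\text{ and }\sum_{i\in\cS}y_i>t\Bigr)\le3q_{i_0}\exp\Bigl(2\sum_{i\in B}q_iy_i-t\Bigr).
\]
\end{claim}

\begin{proof}
Let $\xi_i$ be the indicator of $i\in\cS$. Since $\exp(y)\le1+2y$ for $y\in[0,1]$, we have
\[
\xi_{i_0}\exp\Bigl(\sum_iy_i\xi_i\Bigr)\le3\xi_{i_0}\prod_{i\ne i_0}(1+2y_i\xi_i).
\]
Expanding the product shows that the right-hand side has expectation at most $3q_{i_0}\prod_{i\ne i_0}(1+2q_iy_i)$. Now use $1+y\le\exp(y)$ and Markov's inequality.
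\end{proof}

For $0<\eta\le1$, say that a random family $\cS\subseteq\Pi$ is \emph{$\eta$-thin} if
\[
\Pr(A\subseteq\cS)\le\eta^{|A|}\prod_{\tau\in A}p(\tau)
\]
for every set $A\subseteq\Pi$ of pieces that have a common vertex.

\begin{claim}\label{claim:prune}
Let $\cS$ be $\eta$-thin, and put $\theta:=12\eta^{1/3}$. Then $\cS$ can be made $\theta$-sparse by deleting an expected number of at most $2r\eta^{1/3}D$ pieces.
\end{claim}

\begin{proof}
For $u\in V$ and $\tau\in\cS\cap\Pi(u)$, call the pair $(\tau,u)$ \emph{bad} if $d_\cS(u)>\theta\rho(u)$, or if there are $a\in V$ with $\pi(u,a)>0$ and $z\in\tau$ with $z\ne u$ such that
\begin{equation}\label{eq:bad}
\sum_{u':\,\rho(u')\ge\rho(u)}\pi(u',a)\,d_\cS(u',z)>\theta\bigl(\Delta(a)+\sigma(a)\bigr).
\end{equation}
Delete every piece that belongs to a bad pair, and let $\cF$ be what remains. Clearly \ref{S1} holds. To check \ref{S2} for given $a$ and $z$, we may assume that the sum in \ref{S2} is positive. Among the roots $u$ giving a positive term, choose one with $\rho(u)$ smallest, and choose $\tau\in\cF\cap\Pi(u)$ containing $z$. The pair $(\tau,u)$ is not bad, so \eqref{eq:bad} fails, and this implies \ref{S2}.

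It remains to count bad pairs. Fix $u\in V$ and $\tau\in\Pi(u)$, and write $\rho:=\rho(u)$. By \ref{T3}, we have $\rho\ge1$. First apply Claim~\ref{claim:tail} to $\cS\cap\Pi(u)$, with $q=\eta p$ and $y\equiv1$. Using \ref{T3} and $\theta\ge12\eta$, we get
\[
\Pr\bigl(\tau\in\cS\text{ and }d_\cS(u)>\theta\rho\bigr)\le3\eta p(\tau)\exp(6\eta\rho-\theta\rho)\le3\eta p(\tau)\exp(-\theta\rho/2).
\]

Next fix $a$ and $z$ as in the definition of a bad pair, and put $\lambda:=\rho/(2\Delta(a))$. Let $B$ be the set of pieces in $\Pi$ that contain $z$. For $\tau'\in B$, let $y(\tau')$ be the sum of $\lambda\pi(u',a)$ over the ends $u'\ne z$ of $\tau'$ that satisfy $\rho(u')\ge\rho$. Each term is at most $\lambda\Delta(a)/\rho=1/2$, so $y(\tau')\le1$. By \ref{T4}, we have $\sum_{\tau'\in B}p(\tau')y(\tau')\le\lambda\sigma(a)$. Moreover, $y(\cS\cap B)$ is $\lambda$ times the left-hand side of \eqref{eq:bad}. So, by Claim~\ref{claim:tail}, the probability that $\tau\in\cS$ and \eqref{eq:bad} holds is at most
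\[
3\eta p(\tau)\exp\Bigl(2\lambda\eta\sigma(a)-\lambda\theta\bigl(\Delta(a)+\sigma(a)\bigr)\Bigr)\le3\eta p(\tau)\exp(-\theta\rho/2).
\]

There are at most $\rho$ choices for $a$ and at most $2r$ for $z$, so we have considered at most $1+2r\rho\le3r\rho$ events. Summing over $\tau\in\Pi(u)$ and using \ref{T3}, the expected number of bad pairs $(\tau,u)$ for a given $u$ is at most
\[
27r\eta\rho^2\exp(-\theta\rho/2)\le\frac{216r\eta}{\theta^2}\le2r\eta^{1/3},
\]
where the first inequality uses $\exp(y)\ge y^2/2$ for $y\ge0$. Since $|V|\le D$, the claim follows.
\end{proof}

\subsection{The random process}\label{subsec:process}

\begin{proof}[Proof of Lemma~\ref{lem:reservoir}]
Recall that the pieces with a poor end have already been added to $\cP$. For $j\ge0$, put
\[
\eta_j:=2^{-j},\qquad\theta_j:=12\eta_j^{1/3},\qquad q_j:=\frac1{12000r\theta_jD}.
\]
Let $\cT_j$ be the family of free pieces at the start of round $j$. We will show by induction that $\cT_j$ is $\eta_j$-thin. For $j=0$ this follows from \ref{T2}. Round $j$ has two parts.
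\begin{enumerate}[label=\rm(\alph*)]
\item\label{part:a} Apply Claim~\ref{claim:prune} to $\cT_j$, and add each deleted piece to $\cP$ as a chain by itself. The family of free pieces is now $\theta_j$-sparse, and it stays so for the rest of the round.
\item\label{part:b} Perform the following step $\lceil2/q_j\rceil$ times, stopping early if no free pieces remain. Apply Claim~\ref{claim:step} to the current free pieces and free reservoir edges, sample a chain from the resulting distribution, and add it to $\cP$.
\end{enumerate}

We check that $\cT_{j+1}$ is $\eta_{j+1}$-thin. Let $A\subseteq\Pi$ be a non-empty set of pieces with a common vertex. Condition on any history after which all pieces of $A$ are free at the start of a step of part~\ref{part:b}. The expected number of them used in this step is at least $q_j|A|$. The sampled chain uses at most two of them, because their common vertex lies in at most two of its edges. So, with probability at least $q_j|A|/2$, it uses at least one. Hence
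\[
\Pr(A\subseteq\cT_{j+1})\le\exp\Bigl(-\frac{q_j|A|}2\Bigl\lceil\frac2{q_j}\Bigr\rceil\Bigr)\Pr(A\subseteq\cT_j)\le2^{-|A|}\,\Pr(A\subseteq\cT_j),
\]
which completes the induction.

Once $j$ is so large that $\theta_j\rho(u)<1$ for all $u$, condition \ref{S1} shows that no piece is free after part~\ref{part:a}. So the process ends, with every piece of $\cT$ covered.

Finally, we count the chains. Part~\ref{part:a} of round $j$ adds at most $2r\eta_j^{1/3}D$ chains in expectation. If part~\ref{part:b} performs any step at all, then $q_j\le1$ by Claim~\ref{claim:step}, so it adds at most $3/q_j=O(r\eta_j^{1/3}D)$ chains. Therefore
\[
\Ex|\cP|\le6rD+\sum_{j\ge0}O\bigl(2^{-j/3}rD\bigr)=O(rD).\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a rooted hypergraph $H$ of rank $r$ decomposes into $O(r\sum_v\Delta_H(v))$ chains. To see that this has the right order, let $q$ be a prime and take the lines of the affine plane $\mathbb{F}_q^2$ as vertices. For each point, take $\Delta$ copies of the set of $q+1$ lines through it, with the horizontal and the vertical line as ends. Then $r=q+1$ and $\sum_v\Delta_H(v)=2q\Delta$. Any two edges intersect, so a chain has at most two edges. Even a cover therefore needs at least $\Delta q^2/2\ge\frac16r\sum_v\Delta_H(v)$ chains.

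Our constants are large. In particular, we do not improve on the bound of $7.75n$ from \cite{CNY} for separating path systems in which edges may be reused freely, and we do not settle the question from \cite{BBDNS} of whether $2n$ paths always suffice. It would be interesting to find the best constant in Theorem~\ref{thm:rainbow}. It is at least $3/4$: when $K_4$ is properly coloured with three colours, every rainbow path has at most two edges, so disjoint copies of $K_4$ need $3n/4$ paths.

Finally, one can replace colours by arbitrary conflicts. Suppose that some pairs of edges of an $n$-vertex graph are declared to conflict, and that each edge conflicts with at most $k$ edges at any one vertex, where $k\ge1$. Is there a decomposition into $O(kn)$ paths, none of which contains a conflicting pair? Our proof does not show this. It relies on conflicts being witnessed by shared vertices or colours, each of which appears in at most two edges of a chain.

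\end{document}
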